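# The Klein bottle times the sphere: a short proof that rank is not additive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We write down two commuting, everywhere independent vector fields on the product of the Klein bottle and the 2-sphere. This gives a short proof of the theorem of Turiel and Wasserman that the rank of closed manifolds is not additive under products. The only topology used is the hairy ball theorem and the non-orientability of the Klein bottle. The example has the least possible dimension, and the same construction gives orientable examples.

## 1. Introduction

All manifolds and vector fields are smooth, and manifolds are connected. A *commuting $k$-frame* is a family of $k$ commuting vector fields that are linearly independent at every point. The *rank* of a manifold is the largest $k$ for which it has a commuting $k$-frame. Clearly
$$\operatorname{rank}(M\times N)\ge \operatorname{rank}M+\operatorname{rank}N .$$
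In 1963 Milnor asked whether equality always holds for closed manifolds; see [1].

**Previous work.** Turiel and Wasserman [3] showed that it does not, even for orientable manifolds. Theirs is the only earlier proof I know of. For $A\in GL_k(\mathbb Z)$, write $T^k=\mathbb R^k/\mathbb Z^k$ and
$$M_A=(\mathbb R\times T^k)\big/\,(s,u)\sim(s+1,Au).$$
Their examples are the products $M_A\times M_B$, where $A$ and $B$ are nontrivial and have coprime finite orders. The smallest has dimension 5, and the smallest orientable one has dimension 6. Their proof has three steps.

1. Coprimality is used to identify $M_A\times M_B$ with a single mapping torus.
2. An interpolation lemma, with two cases according to the sign of a determinant, constructs commuting frames on mapping tori.
3. The ranks of the factors are bounded using their fundamental groups and the theorem that a closed $d$-manifold of rank $d$ is a torus.

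**What is new.** We give a different example. Let $K=M_{(-1)}$ be the Klein bottle.

**Theorem 1.** $\operatorname{rank}(K\times S^2)\ge 2>\operatorname{rank}K+\operatorname{rank}S^2$.

The complete proof is Section 2. Step 1 disappears, step 2 becomes one explicit formula, and step 3 is replaced by two familiar facts about surfaces. No such replacement is available for the earlier examples. There the matrix of odd order has determinant 1, so the corresponding factor is parallelizable and its tangent bundle gives no bound on the rank.

The same construction gives the following generalization, which needs neither periodicity nor coprimality.

**Theorem 2.** For every $A\in GL_k(\mathbb Z)$ other than the identity,
$$\operatorname{rank}(M_A\times S^2)\ge k+1>\operatorname{rank}M_A+\operatorname{rank}S^2 .$$
In particular, $A=-I_2$ gives a 5-dimensional counterexample with both factors orientable.

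Section 4 is not needed for either theorem. It recovers all the closed examples of [3], shows that the failure of additivity can be arbitrarily large, and shows that dimension 4 is minimal.

**The idea.** Let $\partial_u$ be the direction of the circle fibres of $K$. It changes sign on going round the base circle. View $K\times S^2$ as a circle bundle over $S^1\times S^2$. The obvious place to put the sign change is along a sphere $\{\mathrm{pt}\}\times S^2$. We put it along a homologous *torus* instead. A torus carries a nowhere-zero vector field $R$, and we can turn $\partial_u$ into $-\partial_u$ through $R$.

Two ingredients are borrowed. Turning a frame by a matrix that is constant along the frame, and interpolating with a transverse field, is the technique of [3, Lemma 1]. The field $E$ below comes from the standard parallelization of $S^1\times S^2$ as a Hopf manifold.

## 2. Proof of Theorem 1

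We have $\operatorname{rank}S^2=0$ by the hairy ball theorem, and $\operatorname{rank}K\le1$ because $K$ is not orientable. It remains to construct a commuting 2-frame on $K\times S^2$.

Write $p=(x,y,z)\in\mathbb R^3$ and $u\in S^1=\mathbb R/\mathbb Z$. Identify $[0,1]\times S^2$ with a spherical shell by $(s,q)\mapsto 20^s q$. Then $K\times S^2$ is
$$\{1\le |p|\le 20\}\times S^1,\quad\text{with its two ends glued by}\quad g(p,u)=(20p,-u).$$

Let $C\subset\mathbb R^3$ be a horizontal circle of radius 7 **passing through the origin**, and let $t(p)$ be the distance from $p$ to $C$. Since $|p|-14\le t(p)\le|p|$, we have $t\le1$ on the inner sphere and $t\ge6$ on the outer sphere. Let $R$ be the vector field of rotation about the vertical axis of $C$, and put $E=|p|\,\partial_z$.

The *layer* $\{2\le t\le5\}$ is a union of tori of revolution, disjoint from $C$ and from its axis. So near the layer $t$ is smooth, $Rt=0$, and $R$ is horizontal and nonzero.

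Choose smooth functions $\theta$ and $b$ of $t$ such that

- $\theta=0$ for $t\le3$, and $\theta=\pi$ for $t\ge4$;
- $b=1$ near $[3,4]$, and $b=0$ outside $[2,5]$.

Both are locally constant off the layer, so they are smooth functions of $p$. Define
$$\boxed{\;Y=\cos\theta\;\partial_u+\sin\theta\;R,\qquad X=(1-b)\,E+b\,Z,\quad\text{where } Z=-\sin\theta\;\partial_u+\cos\theta\;R.\;}$$

*Independence.* On the layer, $E,R,\partial_u$ are independent, and hence so are $E,Z,Y$. Since $X$ is a nontrivial combination of $E$ and $Z$, the fields $X,Y$ are independent there. Off the layer, $(X,Y)=(E,\pm\partial_u)$.

*Commutation.* Near $\{3\le t\le4\}$ we have $X=Z$. There $X$ and $Y$ are combinations of the commuting fields $R,\partial_u$, with coefficients annihilated by both, so $[X,Y]=0$. Everywhere else $Y=\pm\partial_u$, and $X$ does not depend on $u$.

*Gluing.* The pair $(X,Y)$ equals $(E,\partial_u)$ near the inner end and $(E,-\partial_u)$ near the outer end. Since $g_*E=E$ and $g_*\partial_u=-\partial_u$, it descends smoothly to $K\times S^2$. ∎

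## 3. Orientable examples: proof of Theorem 2

We replace the circle by $T^k$ and the rotation through $\theta$ by a path of matrices. Write $\partial_j=\partial/\partial u_j$ and $A\partial_j=\sum_i A_{ij}\partial_i$. We state the construction for a general base so that it can be reused in Section 4.

**Lemma.** Let $U$ be a manifold with vector fields $E,R$ and a continuous function $t\colon U\to\mathbb R$. Suppose that $E$ has no zeros. Suppose also that near the layer $\{2\le t\le5\}$ the function $t$ is smooth, $Rt=0$, and $E,R$ are independent. Then for each $A\in GL_k(\mathbb Z)$ there is a commuting $(k+1)$-frame on $U\times T^k$ equal to
$$(E,\partial_1,\dots,\partial_k)\ \text{ where } t<2,\qquad (E,A\partial_1,\dots,A\partial_k)\ \text{ where } t>5 .$$
Its members are combinations of $E,R,\partial_1,\dots,\partial_k$ with coefficients depending only on $t$.

*Proof.* The block matrix $\operatorname{diag}(\det A,\,A)$ has determinant 1. So there is a smooth path $G(t)$ in $GL_{k+1}(\mathbb R)$ equal to the identity for $t\le3$ and to this matrix for $t\ge4$. With $b$ as before, put
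$$(Z,Y_1,\dots,Y_k)=(R,\partial_1,\dots,\partial_k)\,G(t),\qquad X=(1-b)E+bZ .$$
The required frame is $(X,Y_1,\dots,Y_k)$.

Off the layer it has the stated values, which are independent. On the layer it is independent because $E,Z,Y_1,\dots,Y_k$ are.

Near $\{3\le t\le 4\}$ its members are combinations of the commuting fields $R,\partial_1,\dots,\partial_k$, with coefficients annihilated by all of them, so they commute. Elsewhere each $Y_j$ is locally a constant combination of $\partial_1,\dots,\partial_k$, and $X$ does not depend on $u$, so they commute there too. ∎

*Proof of Theorem 2.* The manifold $M_A\times S^2$ is $\{1\le|p|\le20\}\times T^k$ with its ends glued by $(p,u)\mapsto(20p,Au)$. Apply the Lemma to $U=\mathbb R^3\setminus\{0\}$, with $E,R,t$ as in Section 2. The gluing map carries the frame near the inner end to the frame near the outer end. Hence $\operatorname{rank}(M_A\times S^2)\ge k+1$.

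For the upper bound on $\operatorname{rank}M_A$ we use the standard argument, as in [3]. A commuting $d$-frame on a closed $d$-manifold generates an $\mathbb R^d$-action whose orbits are open, so the action is transitive. The manifold is then $\mathbb R^d/\Gamma$ with $\Gamma$ discrete, and its fundamental group is abelian. But $\pi_1(M_A)=\mathbb Z^k\rtimes_A\mathbb Z$ is not abelian when $A\ne I$. Thus $\operatorname{rank}M_A\le k$, while $\operatorname{rank}S^2=0$.

Finally, $M_A$ is orientable when $\det A=1$. ∎

## 4. Complements

### 4.1. The examples of Turiel and Wasserman

Let $A\in GL_k(\mathbb Z)$ and $B\in GL_r(\mathbb Z)$ have coprime orders $m,n>1$. We recover the values found in [3]:
$$\operatorname{rank}(M_A\times M_B)=k+r+1,\qquad \operatorname{rank}M_A=k,\qquad\operatorname{rank}M_B=r .$$
All three upper bounds hold because the fundamental groups are not abelian.

The product is the quotient of $\mathbb R^2\times T^{k+r}$ by $\mathbb Z^2$, where $(i,j)$ acts by translation on $\mathbb R^2$ and by $A^i\oplus B^j$ on the torus. As in [3], we use coprimality to choose a basis of $\mathbb Z^2$. Write $1=\alpha+\beta$ with $n\mid\alpha$ and $m\mid\beta$, and take the basis $(\beta,-\alpha)$, $(1,1)$. Apply the Lemma to $A\oplus B$, with
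$$U=\mathbb R^2,\qquad t=7(\alpha s_1+\beta s_2),\qquad R=\beta\,\partial_{s_1}-\alpha\,\partial_{s_2},\qquad E=\partial_{s_1}+\partial_{s_2}.$$
The first basis element preserves $t$ and acts trivially on the torus, so it preserves the frame. The second carries the frame near $t=0$ to the frame near $t=7$. So the frame on $\{0\le t\le7\}$ descends to a commuting $(k+r+1)$-frame on $M_A\times M_B$.

For $M_A$ itself, work on $[0,1]\times T^k$ with $t=7s$ and $E=\partial_s$, and let $\partial_1$ play the role of $R$. That is, put
$$(Z,Y_2,\dots,Y_k)=(\partial_1,\dots,\partial_k)\,G(t),\qquad X=(1-b)E+bZ,$$
where $G$ is a smooth path in $GL_k(\mathbb R)$ equal to $I$ for $t\le3$ and to $A\cdot\operatorname{diag}(\det A,1,\dots,1)$ for $t\ge4$. The checks in the Lemma show that $(X,Y_2,\dots,Y_k)$ is a commuting $k$-frame. Its end values $(E,\partial_2,\dots,\partial_k)$ and $(E,A\partial_2,\dots,A\partial_k)$ match under the gluing. The same argument applies to $M_B$.

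### 4.2. The failure of additivity is unbounded

For $M=K^j$ and $N=(S^2)^j$,
$$\operatorname{rank}(M\times N)\ \ge\ \operatorname{rank}M+\operatorname{rank}N+j .$$

Indeed, $M\times N=(K\times S^2)^j$ has rank at least $2j$ by Theorem 1. We have $\operatorname{rank}N=0$ because $\chi(N)\neq0$. The total Stiefel–Whitney class of $K$ is $1+a$ with $a=w_1(K)\ne0$. By the Whitney and Künneth formulas, $w_j(M)=a\times\dots\times a\ne0$. So the $2j$-manifold $M$ has at most $j$ everywhere independent vector fields, and $\operatorname{rank}M\le j$.

### 4.3. Dimension 4 is minimal

Rank is additive for closed manifolds with $\dim M+\dim N\le3$. To prove this we use the theorem of Rosenberg, Roussarie and Weil [2]: *a closed orientable 3-manifold with a commuting 2-frame is a $T^2$-bundle over $S^1$.*

We may assume that neither factor is a point, and then that $M=S^1$. If $N$ is $S^1$ or $T^2$, additivity is clear. If $N=K$, then $\operatorname{rank}K=1$, and $S^1\times K$ has rank 2 because it is not orientable.

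In all other cases $N$ is a surface with $\chi(N)\ne0$, so $\operatorname{rank}N=0$. Let $N'$ be $N$ if $N$ is orientable, and its orientable double cover otherwise. A commuting 2-frame on $S^1\times N$ would lift to $S^1\times N'$. By [2], the group $\mathbb Z\times\pi_1(N')$ would then be solvable and contain $\mathbb Z^2$. This is impossible, since $N'$ is a sphere or has genus at least 2. Hence $\operatorname{rank}(S^1\times N)=1$.
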